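\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}

\title{An elementary proof of the infinitesimal rigidity of rank two homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landsberg showed that the Segre varieties $\PP^n\times\PP^m$ with $n,m\ge2$, the Grassmannians $G(2,n+2)$ with $n\ge4$ and the Cayley plane can be recognized from the second fundamental form at a general point. We give one short proof for all of them. It uses no moving frames, no decompositions of representations and no Lie algebra cohomology. The Taylor coefficients of the unknown variety are determined by restricting them to a single fiber of the second fundamental form and dividing by a quadratic form. The proof also covers $G(2,5)$ and the spinor tenfold, and a variant gives the third order characterization of $v_2(\PP^n)$. The complex, real analytic and $C^\infty$ cases are all treated.
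\end{abstract}

\maketitle

Griffiths and Harris [GH] asked whether $\PP^2\times\PP^2\subset\PP^8$ is determined by its projective second fundamental form. Landsberg [L3] proved that it is, along with several other homogeneous varieties. The purpose of this paper is to derive his rigidity theorems from Taylor's formula and a little linear algebra.

Let $X\subset\PP V$ be a connected complex submanifold, not necessarily closed, that lies in no hyperplane. Write $|II_{X,x}|$ for the system of quadrics on $T_xX$ given by the second fundamental form, and $I_2(Z)$ for the quadrics containing a variety $Z$. As in [L3], $x\in X$ is \emph{general} if the integer valued differential invariants of $X$ are constant near $x$. The truth value of a projectively invariant algebraic condition on jets is such an invariant. So each hypothesis below, made at a general point, holds on a neighborhood of that point. This is our only use of genericity.

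Let $x\in X$ be general. In theorems 1--3 nothing is assumed about $\dim V$, and all conclusions are up to projective equivalence.

\begin{theorem}
If $|II_{X,x}|\simeq I_2(\PP^{n-1}\sqcup\PP^{m-1})\subset S^2\C^{n+m}$ with $n,m\ge2$, then $X$ is open in the Segre variety $\PP^n\times\PP^m\subset\PP^{nm+n+m}$.
\end{theorem}

\begin{theorem}
If $|II_{X,x}|\simeq I_2(\PP^1\times\PP^{n-1})\subset S^2\C^{2n}$ with $n\ge3$, then $X$ is open in the Grassmannian $G(2,n+2)\subset\PP(\Lambda^2\C^{n+2})$.
\end{theorem}

Let $\mathbb S_5\subset\PP^{15}$ be the spinor tenfold.

\begin{theorem}
If $|II_{X,x}|\simeq I_2(\mathbb S_5)\subset S^2\C^{16}$, then $X$ is open in the Cayley plane $\mathbb{OP}^2\subset\PP^{26}$. If $|II_{X,x}|\simeq I_2(G(2,5))\subset S^2\C^{10}$, then $X$ is open in $\mathbb S_5\subset\PP^{15}$.
\end{theorem}

The Veronese variety requires a third derivative. We say that the Fubini cubic form $F_3$ vanishes at a point if, in some affine chart, $X$ is a graph over its tangent space there with no cubic term.

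\begin{theorem}
Let $\dim X=n\ge2$ and $\dim V=\binom{n+2}2$. If the third fundamental form $III$ and the cubic form $F_3$ vanish at $x$, then $X$ is open in $v_2(\PP^n)$.
\end{theorem}

\begin{theorem}
Theorems 1--4 hold for real analytic submanifolds of real projective space. They hold locally for a $C^\infty$ submanifold if $II$ has constant rank and the hypotheses are satisfied at every point. In both cases the systems of quadrics need only be isomorphic over $\C$, and the model is the real form obtained as the Zariski closure of the graph of $II_{X,x}$.
\end{theorem}

\subsection*{Previous results}
The theorems are due to Landsberg. The cases $G(2,5)$ and $\mathbb S_5$ are in [L4] and the others are in [L3]. The proofs in [L3] eliminate the coefficients of the higher Fubini forms on a frame bundle, separately for each model, and the Cayley plane relies on computations in [L2]. In [L4] the work is shortened by higher order Bertini theorems and by decomposing the spaces of Fubini forms into irreducible modules. Hwang and Yamaguchi [HY] gave a uniform proof of theorems 1--3, which extends to Hermitian symmetric spaces of higher rank. It rests on Se-ashi's equivalence theory for linear systems of finite type [S] and on Kostant's theorem on Lie algebra cohomology [K]. That approach is developed further in [LR] and [DMM].

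The proof below is confined to rank two, but needs none of this machinery. Beyond the standard coordinates on the models, it uses two textbook facts. Orbits of complex algebraic groups are locally closed submanifolds, and a continuous function that is holomorphic off a proper analytic subset is holomorphic (Riemann's extension theorem).

Several ideas are borrowed. The plan of normalizing the terms of orders three and four and showing that the rest vanish is that of [L3]. For cubics, condition (1) below is one of the Bertini statements in [L4, \S3]. Clifford multiplication, as in (c) below, was found in second fundamental forms in [L2]. The use of osculating quadrics in the $C^\infty$ case follows [L1]. What appears to be new is the proof of proposition 6, which replaces both the coefficient calculations and the cohomology.

\subsection*{Quadratic maps with quadric fibers}
Let $q:T\to N$ be a quadratic map of complex vector spaces, and let $q(u,v)$ be the symmetric bilinear map with $q(v,v)=q(v)$. Put
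\[
Y=q^{-1}(0),\qquad W=q(T),\qquad N_y=q(y,T).
\]
Let $G\subset GL(T)\times GL(N)$ be the group of all $g$ with $q(gv)=gq(v)$ for every $v$. The second fundamental forms in theorems 1--3 share the following properties, as we check later.

\begin{itemize}
\item[(a)] The components of $q$ span the quadrics vanishing on $Y$. The cone $W$ is closed, and $W\setminus0$ is one $G$-orbit.
\item[(b)] $\dim N_y<\dim W$ for all $y\in Y$.
\item[(c)] There are splittings $T=S\oplus U$ and $N\simeq\C\oplus U\oplus N'$ in which
\[
q(s,u)=\bigl(Q(s),\,L_su,\,q'(u)\bigr),\qquad L'_sL_s=Q(s)\,\mathrm{Id}_U .
\]
Here $Q$ is a nondegenerate quadratic form on $S$, $\dim S\ge2$, and $L_s,L'_s\in\mathrm{End}(U)$ depend linearly on $s$.
\end{itemize}

We do not require $W$ to span $N$, and these properties survive enlarging $N$. For $y\in Y$ we have $2q(y,v)=\lim_{t\to0}q(y+tv)/t$, so (a) implies $N_y\subset W$. As $W$ is irreducible, (b) then holds automatically unless $W$ is a linear space.

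Call a homogeneous polynomial map $F:T\to N$ of degree $k\ge3$ \emph{admissible} if
\begin{equation}
\partial_y^2F(v)\in N_y\qquad\text{for all }y\in Y,\ v\in T,
\end{equation}
where $\partial_y$ is the derivative in the direction $y$. In terms of the symmetric multilinear form of $F$, this says $F(y,y,v_1,\dots,v_{k-2})\in N_y$ for all $v_i$.

\begin{proposition}
Assume {\rm(a), (b), (c)}, and let $F$ be admissible of degree $k$.
\begin{itemize}
\item[(i)] If $k=3$, then $F(v)=2q(v,Cq(v))$ for a linear map $C:N\to T$.
\item[(ii)] If $k=4$, then $F(v)=\lambda(q(v))\,q(v)$ for some $\lambda\in N^*$.
\item[(iii)] If $k\ge5$, then $F=0$.
\end{itemize}
\end{proposition}

\subsection*{Limits of the results}
Smooth quadrics of dimension at least two and the Segre varieties $\PP^1\times\PP^n$ satisfy (a) and (c) but not (b). They are not determined by their second fundamental forms (see [LR]), so (b) cannot be dropped.

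A stability property of the systems of quadrics is listed as a byproduct in [L3, theorem 5]. We neither use nor claim it, and it fails if arbitrary analytic families of systems are allowed. Indeed, choose coordinates in which some member of the system involves $v_1^2$, and substitute $tv_i$ for $v_i$ for all $i>1$. The limiting system at $t=0$ contains $v_1^2$. The original system contains no nonzero square, because its base locus spans $T$.

\section*{Proofs}

We write $X$ as the graph of $q+F+\cdots$, where $F$ is the first term beyond the second order. The hypothesis on $II$ at nearby points makes $F$ admissible, and proposition 6 then says that a projective transformation removes $F$.

An \emph{adapted chart} at $x$ is an affine chart $T\oplus N$ of $\PP V$ with origin $x$ and $T=T_xX$. In it, $X$ is locally a graph $w=f(v)$ with Taylor series $q+f_3+f_4+\cdots$. The second fundamental form at the point over $p\in T$ is
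\[
q_p(u)=\tfrac12\partial_u^2f(p),\qquad q_0=q,
\]
and $|II|$ is spanned by its components. Up to $GL(T)\times GL(N)$, any change of adapted chart has the form
\[
(v,w)\mapsto\frac{(v+Cw,\;w)}{1-\ell(v)-\lambda(w)},\qquad
C\in\mathrm{Hom}(N,T),\ \ell\in T^*,\ \lambda\in N^*.
\]
The new graph $\tilde f$ satisfies $\tilde f\bigl((v+Cf(v))/D\bigr)=f(v)/D$, where $D=1-\ell(v)-\lambda(f(v))$. Comparing terms shows that $q$ is unchanged and that
\begin{align}
\tilde f_3(v)&=f_3(v)-2q(v,Cq(v))-\ell(v)q(v),\\
\tilde f_4(v)&=f_4(v)-\lambda(q(v))\,q(v)\qquad\text{when }C=0,\ \ell=0.
\end{align}

\begin{proof}[Proof of proposition 6]
The admissible maps of degree $k$ form a vector space, which is preserved by $F\mapsto F^g:=g^{-1}\circ F\circ g$ for $g\in G$. For $k\ge4$, the directional derivatives of an admissible map are admissible.

\smallskip
\emph{Step 1: the derivatives of $F$ of order at most $k-3$ vanish on $Y$.}
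First let $k=3$ and $y\in Y$. Then (1) says that $dF_y(T)\subset N_y$ and, in particular, $F(y)\in N_y$. Applied to $F^g$, this gives $g^{-1}F(gy)\in N_y$ for all $g\in G$. Differentiating at the identity in a direction $\xi\in\mathrm{Lie}(G)$, we get
\[
dF_y(\xi y)-\xi F(y)\in N_y,\qquad\text{hence}\qquad\xi F(y)\in N_y .
\]
So $N_y$ contains the tangent space at $F(y)$ to the orbit of $F(y)$. Since $F(y)\in N_y\subset W$, this orbit is $W\setminus0$ unless $F(y)=0$. By (b), $F(y)=0$.

For general $k$, apply this to the derivatives of order $k-3$. We obtain $F(y,y,y,v_1,\dots,v_{k-3})=0$ for all $v_i$, which is the claim.

\smallskip
\emph{Step 2: one fiber.}
The null vectors of $Q$ lie in $Y$, and $Q$ has no repeated factor. By step 1,
\[
Q^{k-2}\ \text{ divides }\ F|_S .
\]
Note that the null vectors span $S$, and that $L_s,L'_s$ are invertible when $Q(s)\ne0$. For $s\in S$, (c) gives
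\begin{equation}
2q\bigl(s,(s_0,u_0)\bigr)=\bigl(2Q(s,s_0),\,L_su_0,\,0\bigr).
\end{equation}
Consequently, for a null vector $y\in S$,
\begin{equation}
(e_0,e_1,e_2)\in N_y\quad\Longrightarrow\quad L'_ye_1=0\ \text{ and }\ e_2=0.
\end{equation}

If $k\ge5$, then $2(k-2)>k$, so $F|_S=0$.

If $k=4$, then $F|_S=Q^2e$ with $e=(e_0,e_1,e_2)\in N$. For null $y\ne0$ and $s\in S$ we have $\partial_y^2F(s)=8Q(y,s)^2e$, so $e\in N_y$. By (5), $e_2=0$ and $L'_se_1=0$ for all null $s$, hence for all $s$. Thus $e_1=0$, and $F(s)=e_0\,Q(s)\,q(s)$ on $S$.

If $k=3$, then $F|_S=Q\phi$ with $\phi=(\phi_0,\phi_1,\phi_2):S\to N$ linear. For null $y$ we have $\partial_y^2F(s)=4Q(y,s)\phi(y)$, so $\phi(y)\in N_y$. By (5), $\phi_2=0$, and the quadratic map $L'_s\phi_1(s)$ vanishes where $Q$ does. Hence
\[
L'_s\phi_1(s)=Q(s)u_0=L'_sL_su_0
\]
for some $u_0\in U$, and so $\phi_1(s)=L_su_0$. Write $\phi_0=2Q(\cdot,s_0)$. By (4), $\phi(s)=2q(s,c)$ for $c=(s_0,u_0)$, and for no other $c\in T$.

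\smallskip
\emph{Step 3: all fibers.}
The fiber of $q$ over $w_0=(1,0,0)$ is $\{s\in S:Q(s)=1\}$, and it spans $S$. By (a), its translates under $G$ are the fibers over $W\setminus0$, and they cover $T\setminus Y$. Apply step 2 to every $F^g$. For $k\ge5$ this proves (iii). For $k=3$ or $4$, it gives for each $w\in W\setminus0$ a unique $c_F(w)$, in $T$ or $\C$ respectively, such that on $q^{-1}(w)$
\begin{equation}
F(v)=2q(v,c_F(w))\quad(k=3),\qquad F(v)=c_F(w)\,w\quad(k=4).
\end{equation}
By uniqueness, $c_F(w)$ is linear in $F$, and
\[
c_F(gw_0)=g\,c_{F^g}(w_0),\qquad c_F(t^2w)=t^2c_F(w),
\]
where $G$ acts trivially on $\C$. The first formula shows that $c_F$ is holomorphic on the orbit $W\setminus0$. The second shows that $|c_F(w)|\le M|w|$ for a constant $M$, because $W$ is closed.

Therefore $c_F\circ q$, extended by zero on $Y$, is continuous on $T$. It is holomorphic by Riemann's theorem, and it is homogeneous of degree two. So it is a quadratic map vanishing on $Y$. By (a) it equals $C\circ q$ (for $k=3$) or $\lambda\circ q$ (for $k=4$), with $C,\lambda$ linear. Substituting in (6) gives (i) and (ii).
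\end{proof}

\begin{proof}[Proof of theorems 1, 2 and 3]
In its standard affine chart, each model is the graph of a quadratic map $q$ whose components span the system named in the theorem. That system consists of all quadrics through a variety, which gives the first assertion of (a). We check the remaining conditions.

\smallskip
\emph{Segre varieties.} The chart consists of the tensors $(1,a)\otimes(1,b)$, and $q(a,b)=a\otimes b$. The set $W\setminus0$ of rank one tensors is an orbit of $GL_n\times GL_m$. The cone $W$ is closed, and it is not linear because $n,m\ge2$. Write $a=(\alpha,a')$ and $b=(\beta,b')$ with $\alpha,\beta\in\C$. Then (c) holds with $s=(\alpha,\beta)$, $u=(a',b')$ and
\[
Q(s)=\alpha\beta,\qquad L_su=(\beta a',\alpha b'),\qquad L'_su=(\alpha a',\beta b').
\]

\emph{Grassmannians.} The chart consists of the row spaces of $(\mathrm{Id}\,|\,v)$, where $v$ is a $2\times n$ matrix, and $q(v)\in\Lambda^2\C^n$ is the list of $2\times2$ minors of $v$. Here $W$ is the closed cone of decomposable bivectors, of dimension $2n-3$, and $GL_n$ is transitive on $W\setminus0$. If $y$ has rank one and row space $\C a$, then $N_y=a\wedge\C^n$ has dimension $n-1<2n-3$. Write $v=(s\,|\,u)$ with $s$ square. By Cramer's rule, (c) holds with
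\[
Q(s)=\det s,\qquad L_su=\mathrm{adj}(s)\,u,\qquad L'_su=su.
\]

\emph{The Cayley plane.} Here $q$ is the $\mathrm{Spin}_{10}$-equivariant quadratic map from a half-spin representation to $\C^{10}$. Its standard expression in complex octonions (see e.g.\ [L4, \S5]) is
\[
q(s,u)=(s\bar s,\ \bar su,\ u\bar u).
\]
This is (c) with $L_su=\bar su$ and $L'_su=su$, since $s(\bar su)=(s\bar s)u$. The image of $q$ lies in the quadric cone $\{(\alpha,m,\beta):m\bar m=\alpha\beta\}$ and is dense in it (take $s\in\C$). This cone is therefore the isotropic cone of $\mathrm{Spin}_{10}$. Its nonzero vectors form one orbit, so it equals $W$. It is not linear.

\smallskip
\emph{The spinor tenfold.} Here $T=\Lambda^2\C^5$, $q(v)=\frac12v\wedge v$ and $W=\Lambda^4\C^5$, and $GL_5$ is transitive on $W\setminus0$. For decomposable $y\ne0$ we have $\dim N_y=3<5$. Write $v=s+u\wedge e_5$ with $s\in\Lambda^2\C^4$ and $u\in\C^4$. Then (c) holds with $Q$ the Pfaffian, $L_su=s\wedge u\in\Lambda^3\C^4\simeq(\C^4)^*$, and $L'_s$ equal, up to sign, to contraction with $s$.

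\smallskip
Now take an adapted chart for $X$ at $x$. Two quadratic maps $T\to N$ have isomorphic systems of quadrics exactly when they lie in the same orbit of $GL(T)\times GL(N)$. Hence $q$ satisfies (a), (b), (c), and $q_p$ lies in the orbit $\mathcal O$ of $q$ for all small $p$.

Suppose that $f(v)=q(v)+F(v)+O(|v|^{k+1})$, with $F$ homogeneous of degree $k\ge3$. For fixed $v$,
\[
q_{tv}(u)=q(u)+\tfrac12t^{k-2}\,\partial_u^2F(v)+O(t^{k-1}).
\]
Since $\mathcal O$ is a submanifold, the limit of $(q_{tv}-q)/t^{k-2}$ is tangent to $\mathcal O$ at $q$. Thus there are $A\in\mathrm{End}(T)$ and $B\in\mathrm{End}(N)$, depending on $v$, with
\[
\partial_u^2F(v)=q(u,Au)+Bq(u)\qquad\text{for all }u\in T.
\]
Taking $u\in Y$ shows that $F$ is admissible.

Apply this with $k=3$. By proposition 6(i) and (2), we can change the chart so that $f_3=0$. Apply it in the new chart with $k=4$. By proposition 6(ii) and (3), we can also arrange $f_4=0$. Proposition 6(iii) and induction now give $f_k=0$ for all $k\ge5$. We have shown:
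\begin{equation}
\text{in some adapted chart at $x$, the Taylor series of $f$ is $q$.}
\end{equation}

As $X$ is analytic and connected, it lies in the Zariski closure of the graph of $q$. This closure is a copy of the model in a linear subspace of $\PP V$, and the subspace is all of $\PP V$ because $X$ lies in no hyperplane. The model is smooth and has the same dimension as $X$, so $X$ is open in it.
\end{proof}

\begin{proof}[Proof of theorem 4]
Near $x$ the second osculating spaces form a subbundle of $X\times V$, and $III=0$ says that its sections are closed under differentiation. It is therefore constant, and it equals $V$ because $X$ lies in no hyperplane. So $II:S^2T\to N$ is onto, and it is bijective by a count of dimensions. We may thus take $N=S^2T$ and $q(u,v)=uv$. The graph of $q$ is an affine chart of $v_2(\PP^n)$, so it is enough to prove (7).

Choose the chart with $f_3=0$, and suppose $f(v)=q(v)+F(v)+O(|v|^{k+1})$ with $F$ homogeneous of degree $k\ge4$. Since $F_3$ vanishes at nearby points, formula (2) at those points gives $\partial_u^3f(p)\in q_p(u,T)$ for all small $p$. For $u\ne0$ the map $q(u,\cdot)$ is injective, so the subspace $q_p(u,T)$ tends to $uT$ as $p\to0$. Putting $p=tv$ and dividing by $t^{k-3}$, we find $\partial_u^3F(v)\in uT$. By polarization, the derivatives of $F$ at $u$ of order at most $k-3$ all lie in $uT$.

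In particular $F(u)=u\,\sigma(u)$, with $\sigma:T\setminus0\to T$ smooth, and
\[
\partial_vF(u)=v\,\sigma(u)+u\,\partial_v\sigma(u)\in uT.
\]
So $u$ divides $v\,\sigma(u)$ in the symmetric algebra of $T$. Since $n\ge2$, we may take $v$ independent of $u$, and we conclude that $F(u)=\mu(u)u^2$ for a scalar function $\mu$. In coordinates, $\mu u_1^2$ and $\mu u_2^2$ are both polynomials, so $\mu$ is a polynomial of degree $k-2$.

If $k=4$, then $\mu=\lambda\circ q$ for some $\lambda\in N^*$, and (3) removes $F$. If $k\ge5$, then $\partial_v^2F(u)$ lies in $uT$ and is congruent to $2\mu(u)v^2$ modulo $uT$, so $\mu=0$. Induction on $k$ gives (7).
\end{proof}

\begin{proof}[Proof of theorem 5]
Both proofs of (7) use only finite Taylor expansions. The one for theorem 4 works over $\R$ as written. In the one for theorems 1--3, complexify $q$, $q_p$ and $F$, and let $\mathcal O$ be the complex orbit. Condition (1) follows for real $v$, hence for all $v$. As $F$ and $q$ are real, the maps $C$ and $\lambda$ of proposition 6 may be replaced by their real parts. So (7) holds in a real chart, and the real analytic case follows as before.

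In the $C^\infty$ case, (7) holds at every point $p\in X$. Let $K_p\subset S^2V^*$ be the space of quadrics whose restriction to $X$ has zero $4$-jet at $p$. In the chart given by (7) at $p$, the restriction of a quadric $P$ has Taylor series $P(1,v,q_p(v))$, a polynomial of degree at most four. This has two consequences. First, the members of $K_p$ also have zero $5$-jet at $p$. Second, $K_p$ consists of the quadrics containing the graph of $q_p$. These graphs are all projectively equivalent over $\C$, so $\dim K_p$ is constant, and the $K_p$ form a smooth subbundle of $X\times S^2V^*$.

Now fix the chart given by (7) at $x$, and write $\widetilde P(v)=P(1,v,f(v))$. A local section $p\mapsto P_p$ of the subbundle satisfies $(\partial^\alpha\widetilde{P_p})(p)=0$ for $|\alpha|\le4$. Differentiating in $p_i$, and putting $P'_p=\partial P_p/\partial p_i$, we get
\[
(\partial^\alpha\widetilde{P'_p})(p)=-(\partial_i\partial^\alpha\widetilde{P_p})(p)=0,
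\]
because the $5$-jet vanishes. Hence $P'_p\in K_p$, and so $K_p=K_x$ for all $p$ near $x$. In particular the members of $K_x$ vanish on $X$ near $x$. They include the homogenized components of $w-q(v)$, so $f=q$ near $0$.
\end{proof}

\end{document}
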